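\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\mg}{\overline{\mathcal{M}}_g}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sieg}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\begin{document}
\title[Affine coverings by counting theta characteristics]{Affine coverings of $\M_g$ for $g\le 5$\\ by counting theta characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fontanari and Pascolutti that $g-1$ affine open subsets suffice to cover $\M_g$ when $2\le g\le 5$. It sorts curves by a single integer, the number of their theta characteristics without sections, and uses only classical results.
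\end{abstract}

\maketitle

\section{Introduction}

Let $\M_g$ be the coarse moduli space of smooth complex curves of genus $g\ge2$. Eduard Looijenga has conjectured that it can be covered by $g-1$ affine open subsets (see \cite{FabLoo}, Conjecture~11.3). This would give an algebro-geometric explanation for John Harer's theorem \cite{Harer} that the rational homology of $\M_g$ vanishes above degree $4g-5$. Fewer open subsets never suffice (see \cite{FulPut}). To our knowledge, the conjecture is settled only in the following range, by Claudio Fontanari and Stefano Pascolutti \cite{FP}.

\begin{Theorem}\label{main}
If $2\le g\le5$, then $\M_g$ has a covering by $g-1$ affine open subsets.
\end{Theorem}

The proof in \cite{FP} quotes the cases $g=2,3$ as known and treats $g=4,5$ with four special modular forms. Their zeros are located by three substantial results: Mumford's characterization of hyperelliptic period matrices, with the resulting description of the hyperelliptic locus at level two \cite{Mum}; Igusa's theorem on genus four Jacobians with two vanishing theta constants \cite{Igu81}; and the theorem of Grushevsky and Salvati Manni that the Schottky form cuts out the trigonal locus in genus five \cite{GSM}.

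Our proof needs none of the three. We consider the polynomial $\prod_m(1+\theta_m^8T)$, whose coefficients are modular forms. At any given curve its leading coefficient is nonzero, by definition. So it does not matter \emph{which} theta constants vanish, or whether their vanishing characterizes any locus: all curves at which the polynomial has the same, sufficiently large, degree lie in one affine open subset. A few lines of Riemann--Roch show that the degree takes one value on hyperelliptic curves and, for $g\le5$, at most two values on trigonal curves. The only remaining curves are the complete intersections of three quadrics, which form one more affine open subset.

Several ingredients come from earlier work. From \cite{FP} we keep the use of modular forms that vanish on products, and the counting of theta constants to check this vanishing. Our two highest coefficients are the forms $F_{\mathrm{null}}^8$ and $F_1$ of that paper. In genus three they are Igusa's $\chi_{18}^8$ and $\Sigma_{140}$, with which he separated plane quartics, hyperelliptic curves and products \cite{Igu67}. The treatment of complete intersections follows Fontanari and Looijenga \cite{FL}, who constructed affine stratifications of $\M_g$ for $g\le5$.

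\section{Notation and preliminaries}

Let $\sieg_g$ be the Siegel upper half-space and $\A_g=\sieg_g/\Sp(2g,\Z)$. All modular forms are for the full group $\Sp(2g,\Z)$, with $g\ge2$. We call $\tau\in\sieg_g$ \emph{split} if $\tau=\diag(\tau_1,\tau_2)$ with $\tau_i\in\sieg_{g_i}$ and $g_1,g_2\ge1$.

For $m=(\e,\delta)\in\{0,1\}^g\times\{0,1\}^g$, the theta constant $\theta_m$ is
\[
\theta_m(\tau)=\sum_{v\in\Z^g+\e/2}\exp\bigl(\pi i\,(v\cdot\tau v+v\cdot\delta)\bigr).
\]
It is identically zero if $\e\cdot\delta$ is odd. The other $m$ are called even, and their number is
\[
N_g=2^{g-1}(2^g+1).
\]
A theta characteristic on a smooth curve $C$ is a divisor class $L$ with $2L\sim K_C$. It is called even if $h^0(L)$ is even. By a trigonal curve we mean a non-hyperelliptic curve with a base point free $g^1_3$.

We shall use the following classical facts.

\begin{enumerate}
\item[(A)] (Satake, Baily; see \cite{Fre}, Chapter~II.) The $\Proj$ of the ring of modular forms is a projective variety $\A_g^*=\A_g\sqcup\A_{g-1}\sqcup\dots\sqcup\A_0$. For $h<g$, the class of $\tau\in\sieg_h$ is the limit of the classes of $\diag(\tau,iyI_{g-h})$ as $y\to+\infty$.

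\item[(B)] (Torelli; Namikawa \cite{Nam}.) The period map $\M_g\to\A_g$ is injective. It extends to a morphism $t\colon\mg\to\A_g^*$, which sends a stable curve to the product of the Jacobians of the components of its normalization.

\item[(C)] (Transformation formula; see \cite{Igu72}, Chapter~V.) Each $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in $\Sp(2g,\Z)$ induces a permutation $m\mapsto\gamma m$ of the even $m$ such that $\theta_{\gamma m}(\gamma\tau)^8=\det(c\tau+d)^4\,\theta_m(\tau)^8$.

\item[(D)] (Riemann; see \cite{ACGH}, Chapter~VI and Appendix~B.) If $\tau$ is a period matrix of $C$, there is a bijection $m\mapsto L_m$ from the even $m$ to the even theta characteristics of $C$ such that $\theta_m(\tau)\ne0$ if and only if $h^0(L_m)=0$.

\item[(E)] (Canonical models; see \cite{ACGH}, Chapters~III and~V.) A non-hyperelliptic curve of genus $3$ or $4$ is trigonal. One of genus $5$ is either trigonal or a complete intersection of three quadrics in $\PP^4$.
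\end{enumerate}

The first two facts give an affineness criterion, a variant of Remark~7 in \cite{FP}.

\begin{Lemma}\label{criterion}
Let $F$ be a modular form of positive weight which vanishes at every split matrix. Then the open subset $\{F\ne0\}$ of $\M_g$ is affine.
\end{Lemma}

\begin{proof}
By (A), the open subset $W=\{F\ne0\}$ of $\A_g^*$ is affine. It contains no class of a split matrix, hence no limit of such classes, so $W\subset\A_g$. A singular stable curve is sent by $t$ either outside $\A_g$ or to a product of at least two Jacobians of positive dimension. Thus $t^{-1}(W)$ lies in $\M_g$, and it is the subset in the statement. By (B), the morphism $t^{-1}(W)\to W$ is proper and injective, hence finite. Therefore $t^{-1}(W)$ is affine.
\end{proof}

\section{The main result}

Define functions $F_k$ on $\sieg_g$ by
\begin{equation}\label{poly}
\prod_{m\text{ even}}\bigl(1+\theta_m(\tau)^8\,T\bigr)=\sum_{k\ge0}F_k(\tau)\,T^k.
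\end{equation}
By (C), $F_k$ is a modular form of weight $4k$. Put $U_k=\{F_k\ne0\}\subset\M_g$. Our coverings will be
\begin{equation}\label{cover}
\begin{aligned}
\M_2&=U_{10},\\
\M_3&=U_{35}\cup U_{36},\\
\M_4&=U_{126}\cup U_{135}\cup U_{136},\\
\M_5&=U_{462}\cup U_{527}\cup U_{528}\cup V,
\end{aligned}
\end{equation}
where $V$ is the locus of complete intersections of three quadrics in $\PP^4$.

Write $n(C)$ for the number of theta characteristics $L$ on $C$ with $h^0(L)=0$. The key observation holds in every genus.

\begin{Proposition}\label{key}
Every smooth curve $C$ of genus $g\ge2$ lies in $U_{n(C)}$. If $k>3N_{g-1}$, then $U_k$ is affine.
\end{Proposition}

\begin{proof}
The degree of \eqref{poly} in $T$ is the number of nonzero theta constants at $\tau$. At a period matrix of $C$ this number is $n(C)$, by (D). So $F_{n(C)}(\tau)$ is the leading coefficient, and it is nonzero.

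At a split matrix the theta series factor as $\theta_m(\tau)=\theta_{m_1}(\tau_1)\theta_{m_2}(\tau_2)$, where $m_1,m_2$ are the two blocks of $m$. There the degree is at most
\[
N_{g_1}N_{g_2}=2^{g-2}(2^g+2^{g_1}+2^{g_2}+1)\le N_1N_{g-1}=3N_{g-1}.
\]
Hence Lemma~\ref{criterion} applies to $F_k$ for $k>3N_{g-1}$.
\end{proof}

We now compute $n(C)$. The hyperelliptic count is classical (compare \cite{Mum}, Chapter~IIIa).

\begin{Lemma}\label{hyper}
If $C$ is hyperelliptic of genus $g$, then $n(C)=\binom{2g+1}{g}$.
\end{Lemma}

\begin{proof}
Let $\iota$ be the hyperelliptic involution and $w_0,\dots,w_{2g+1}$ its fixed points. The members of $|K_C|$ are the sums of $g-1$ fibres $p+\iota p$. Let $D$ be a sum of $g$ distinct points among $w_1,\dots,w_{2g+1}$. Each $2w_i$ is a fibre, so $D-w_0$ is a theta characteristic. Since $D$ meets $g$ fibres, we have $h^0(K_C-D)=0$ and so $h^0(D)=1$. It follows that the $\binom{2g+1}{g}$ classes $D-w_0$ are distinct and have no sections.

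Conversely, let $L$ be a theta characteristic with $h^0(L)=0$. By Riemann--Roch, $|L+w_0|$ consists of a single divisor $D$, which has degree $g$ and does not contain $w_0$. From $L+\iota^*L\sim K_C\sim2L$ we get $\iota^*L\sim L$, hence $\iota^*D=D$. As $D$ does not move, it contains no fibre. So it is a sum of distinct fixed points of $\iota$.
\end{proof}

The next lemma takes the place both of Igusa's theorem and of the lemma of Accola \cite{Acc} used in \cite{FP}.

\begin{Lemma}\label{trig}
Let $C$ be trigonal of genus $g$. Then $n(C)=N_3$ if $g=3$, and $n(C)\in\{N_g-1,N_g\}$ if $g=4,5$.
\end{Lemma}

\begin{proof}
By (D), $N_g-n(C)$ is the number of even theta characteristics $L$ with $h^0(L)\ge2$. Let $L$ be one of them. A base point free pencil $|A|$ of degree $3$ gives the usual exact sequence
\[
0\to\mathcal O_C(L-A)\to\mathcal O_C(L)^{\oplus2}\to\mathcal O_C(L+A)\to0.
\]
Together with Riemann--Roch, it yields
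\[
4\le 2h^0(L)\le h^0(L-A)+h^0(L+A)=2h^0(L-A)+3.
\]
So the class $L-A$, of degree $g-4$, is effective. For $g=3$ this is impossible, and for $g=4$ it forces $L\sim A$. For $g=5$ it gives $L\sim A+p$ with $2p\sim K_C-2A$. At most one point $p$ satisfies this relation, because $C$ is not hyperelliptic.
\end{proof}

It remains to deal with $V$. We give the argument of \cite{FL}, Section~4, in full.

\begin{Lemma}\label{quadrics}
The locus $V$ is an affine open subset of $\M_5$.
\end{Lemma}

\begin{proof}
Let $E\cong\C^{45}$ be the space of triples $q=(q_1,q_2,q_3)$ of quadratic forms in $x_0,\dots,x_4$. The triples which fail to meet transversally form the image $\Delta\subset E$ of
\[
I=\Bigl\{(q,x,a)\in E\times\PP^4\times\PP^2:\ q(x)=0,\ \sum a_i\,dq_i(x)=0\Bigr\}.
\]
For fixed $(x,a)$ these are $7$ independent linear conditions on $q$, as one sees by reducing to $a=(1:0:0)$. So $I$ is irreducible of dimension $6+38=44$. If $q_1=x_0x_1$ and $q_2,q_3$ are general, then $q$ defines two smooth quartic curves meeting at four points, and the fibre of $I$ over $q$ consists of these four points, with $a=(1:0:0)$. Hence the proper map $I\to\Delta$ is generically finite, $\Delta$ is a hypersurface, and $X=E\setminus\Delta$ is affine.

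By adjunction, each $q\in X$ defines a canonically embedded curve of genus $5$, and $q$ is a basis of the quadrics containing it. We obtain a morphism $X\to\M_5$ with image $V$, whose nonempty fibres are the orbits of the reductive group $G=\GL_3\times\SL_5$. In particular all orbits are closed, so they are the points of the affine variety $Y=\Spec\C[X]^G$. The induced morphism $Y\to\M_5$ is injective. Since $\dim Y\ge45-\dim G=12=\dim\M_5$, it is also birational. As $\M_5$ is normal, it is an open immersion by Zariski's Main Theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas~\ref{hyper} and~\ref{trig} give the following table.
\[
\begin{array}{c|c|c|c}
g&3N_{g-1}&n(C),\ C\text{ hyperelliptic}&n(C),\ C\text{ trigonal}\\ \hline
2&9&10&\text{---}\\
3&30&35&36\\
4&108&126&135\text{ or }136\\
5&408&462&527\text{ or }528
\end{array}
\]
Every listed value of $n(C)$ exceeds $3N_{g-1}$. By Proposition~\ref{key}, the sets $U_k$ in \eqref{cover} are therefore affine, and together they contain all hyperelliptic and trigonal curves. Curves of genus $2$ are hyperelliptic, so by (E) any other curve of genus at most $5$ lies in $V$, which is open and affine by Lemma~\ref{quadrics}. Thus \eqref{cover} covers $\M_g$ by $g-1$ affine open subsets.
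\end{proof}

\begin{thebibliography}{99}

\bibitem{Acc} R.~D.~M. Accola, \emph{Some loci of Teichm\"uller space for genus five defined by vanishing theta nulls}, in: Contributions to Analysis, Academic Press, 1974, 11--18.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P.~A. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves, Volume I}, Springer, 1985.

\bibitem{FabLoo} C. Faber and E. Looijenga, \emph{Remarks on moduli of curves}, in: Moduli of Curves and Abelian Varieties, Vieweg, 1999, 23--45.

\bibitem{FL} C. Fontanari and E. Looijenga, \emph{A perfect stratification of $\M_g$ for $g\le5$}, Geom. Dedicata 136 (2008), 133--143; arXiv:0708.3424.

\bibitem{FP} C. Fontanari and S. Pascolutti, \emph{An affine open covering of $\M_g$ for $g\le5$}, Geom. Dedicata 158 (2012), 61--68; arXiv:1103.2646.

\bibitem{Fre} E. Freitag, \emph{Siegelsche Modulfunktionen}, Springer, 1983.

\bibitem{FulPut} N. Fullarton and A. Putman, \emph{The high-dimensional cohomology of the moduli space of curves with level structures}, J. Eur. Math. Soc. 22 (2020), 1261--1287; arXiv:1610.03768.

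\bibitem{GSM} S. Grushevsky and R. Salvati Manni, \emph{The superstring cosmological constant and the Schottky form in genus 5}, Amer. J. Math. 133 (2011), 1007--1027.

\bibitem{Harer} J. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986), 157--176.

\bibitem{Igu67} J.-I. Igusa, \emph{Modular forms and projective invariants}, Amer. J. Math. 89 (1967), 817--855.

\bibitem{Igu72} J.-I. Igusa, \emph{Theta Functions}, Springer, 1972.

\bibitem{Igu81} J.-I. Igusa, \emph{On the irreducibility of Schottky's divisor}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 531--545.

\bibitem{Mum} D. Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, 1984.

\bibitem{Nam} Y. Namikawa, \emph{On the canonical holomorphic map from the moduli space of stable curves to the Igusa monoidal transform}, Nagoya Math. J. 52 (1973), 197--259.

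\end{thebibliography}

\end{document}
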